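\documentclass[aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Sharp lower bounds on the time needed to circle a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod's bound $T\geqslant 4\pi M$ on orbital periods is known for equatorial circles around Kerr-Newman black holes, and it is known to fail for some hairy black holes. We extend it analytically in two directions. First, we prove it for every closed causal trip around a Kerr-Newman black hole, with no assumption that the trip is circular, planar or geodesic, and we find the best constant at each spin. The $4\pi M$ bound also holds for Kerr-Sen black holes and for a class of rotating black holes with a free mass function. Second, we treat all static spherical black holes whose matter obeys $p_r+p_\tau\geqslant0$ and $-p_r\geqslant w\rho$, and we determine the exact infimum of $T/M$. It is $8\pi$ at $w=1$, decreases to Hod's value $4\pi$ at $w=1/3$, and is zero for $w<1/3$. As a consequence, Hod's bound holds for every static spherical black hole of every Einstein-Maxwell-scalar theory, with neutral scalars and no potential, whose couplings are no steeper than that of the string dilaton.
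\end{abstract}

\maketitle

\section{Introduction}

Orbits close to a black hole probe gravity where it is strongest \cite{BPT,Chandra}. The fastest orbits are the light rings, whose periods also set the size of the shadow. It is therefore natural to ask how short a period can be for a given mass.

Hod showed that equatorial circular orbits of Kerr black holes obey $T\geqslant4\pi M$, where $T$ is the period seen from infinity, and he conjectured that this bound is universal \cite{Hod}. Peng tested it numerically for Kerr-Newman black holes \cite{Peng}. Later work added an upper bound and further examples \cite{Peng2,Liu}, and proved that the period of the Kerr-Newman light ring is at least its circumference \cite{PL2}. For rotating black holes, all these works minimize over equatorial circles only.

With $M$ the ADM mass, the conjecture is false in general. Dilaton black holes with coupling $\alpha>1$ violate it \cite{CGP,PL2}, and the standard energy conditions give no positive lower bound on $T/M$ \cite{PL1,PL2}. There are general bounds in terms of the horizon radius \cite{YL,Hod2}, but these do not involve $M$. The best general mass bound known to us is due to Peng and Liu \cite{PL1}. It applies to static spherical metrics with $g_{tt}g_{rr}=-1$. If the density $\rho$ and tangential pressure $p_\tau$ satisfy $p_\tau\geqslant\kappa\rho/2\geqslant0$ with $\kappa>1$ outside the fastest light ring, then
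\begin{equation}\label{PL}
T\geqslant c(\kappa)M,\qquad c(\kappa)=6\sqrt3\,\pi\,\frac{(\kappa-1)\sqrt{\kappa+2}}{\kappa^{3/2}} .
\end{equation}
They do not claim that this constant is sharp, and they pose the problem of finding broader conditions on the matter. The restriction $g_{tt}g_{rr}=-1$ excludes hair made of ordinary scalar fields.

In this work we remove both the restriction to circles and the restriction to one metric function. Section II treats arbitrary trips around rotating black holes, and its results are (\ref{R1}) and (\ref{R1b}). Section III treats general static spherical black holes. Its main result is the sharp bound (\ref{R2}), which we apply to Einstein-Maxwell-scalar theories. There we also find the optimal replacement for $c(\kappa)$ when the condition of \cite{PL1} holds in the whole exterior. Section IV contains our conclusions.

\section{Calculating the lower bound for arbitrary trips around rotating black holes}

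\subsection{The spacetimes and the trips}

We consider the metrics
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}(P\,d\phi-a\,dt)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
\end{equation}
where $a\geqslant0$ and
\begin{equation}
P=r^2+a^2-d^2,\qquad \Sigma=P-a^2\sin^2\theta,\qquad \Delta=P-2Mr+q(r).
\end{equation}
The horizon $r_+$ is the largest zero of $\Delta$. We write $Q^2=q(r_+)$ and assume that
\begin{equation}\label{hyp}
q \text{ is smooth, bounded and convex on } [r_+,\infty),\qquad 0\leqslant 2Md\leqslant Q^2<2M^2 .
\end{equation}
The ADM mass is $M>0$. The Kerr-Newman black holes have constant $q$ and $d=0$. The Kerr-Sen black holes \cite{Sen} have constant $q$ and $d=Q^2/2M$, after a shift of $r$. For $d=0$ and variable $q$ we obtain G\"urses-G\"ursey metrics \cite{GG} with mass function $M-q/2r$.

A bounded convex function on a half-line is non-increasing. Hence $0\leqslant\Delta'(r_+)\leqslant2(r_+-M)$, so that $r_+\geqslant M>d$ and $\Sigma>0$. The condition $\Delta(r_+)=0$ reads $a^2=M^2+d^2-Q^2-(r_+-M)^2$. Together with (\ref{hyp}) and $q\leqslant Q^2$, it gives
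\begin{equation}\label{basic}
a\leqslant M-\frac{Q^2}{2M},\qquad \sqrt\Delta\leqslant r-M\quad (r\geqslant r_+).
\end{equation}

By a \emph{trip} we mean a piecewise smooth, future-directed causal curve in the exterior that returns to its initial spatial position. Its duration $T$ is the elapsed time $t$. The angles $(\theta,\phi)$ trace a closed curve on the unit sphere, with line element $d\sigma^2=d\theta^2+\sin^2\theta\,d\phi^2$. We say that the trip \emph{encircles} the black hole if this curve lies in no open hemisphere. Some such condition is needed, because small loops around the axis take arbitrarily little time.

A closed curve of length less than $2\pi$ on the unit sphere lies in an open hemisphere \cite{Horn}. So every encircling trip has
\begin{equation}\label{length}
\oint d\sigma\geqslant2\pi .
\end{equation}

\subsection{Equatorial circles}

Setting $ds^2=0$ on a prograde equatorial circle gives the period $2\pi b(r)$, with
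\begin{equation}\label{b}
b(r)=\frac{P+a\sqrt\Delta}{a+\sqrt\Delta}=\sqrt\Delta+\frac{2Mr-q}{a+\sqrt\Delta}=a+\frac{r^2-d^2}{a+\sqrt\Delta}.
\end{equation}
By (\ref{basic}), $2Mr-q\geqslant2M(r-M+a)\geqslant2M(\sqrt\Delta+a)$. Therefore
\begin{equation}\label{b2M}
b(r)\geqslant2M+\sqrt\Delta,\qquad b_*\equiv\inf_{r>r_+}b(r)\geqslant2M .
\end{equation}

Suppose that $b_*=2M$. Then $b(r)\to2M$ as $r\to r_+$, which means $2Mr_+-Q^2=2Ma$. By (\ref{basic}) this forces $r_+=M$ and $a=M-Q^2/2M$, and hence $d=Q^2/2M$. Moreover $q'(r_+)=\Delta'(r_+)\geqslant0$, so $q$ is constant. Thus $b_*=2M$ only for the extremal Kerr-Sen black holes, which include extremal Kerr. For these black holes (\ref{b}) gives $b(r)=r+M$, so equality does hold.

\subsection{Arbitrary trips}

We now show that no motion in any direction has a larger angular speed than the fastest equatorial circle. The method is a calibration, as in Hamilton-Jacobi theory: we exhibit causal covectors and pair them with the velocity.

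Fix a point with $r>r_+$. Let $n$ be any unit covector of the round sphere, and put
\begin{equation}
p=-dt+b_*n,\qquad L=p_\phi,\qquad |L|\leqslant b_* .
\end{equation}
The inverse of (\ref{metric}) has the separated form \cite{Carter}
\begin{equation}
\Sigma\,g^{\mu\nu}p_\mu p_\nu=-\frac{(Pp_t+ap_\phi)^2}{\Delta}+\frac{(p_\phi+a\sin^2\theta\,p_t)^2}{\sin^2\theta}+\Delta p_r^2+p_\theta^2 .
\end{equation}
Using $p_\theta^2+L^2/\sin^2\theta=b_*^2$, we find
\begin{equation}\label{H}
\Sigma\Delta\,g^{\mu\nu}p_\mu p_\nu=-H(L)-\Delta a^2\cos^2\theta,\qquad
H(L)=(P-aL)^2-\Delta(b_*^2-2aL+a^2).
\end{equation}
This formula extends to the axis by continuity.

The inequality $b_*\leqslant b(r)$ is equivalent to $P-ab_*\geqslant\sqrt\Delta\,(b_*-a)$. Since $b_*\geqslant 2M>a$, we may square it and obtain $H(b_*)\geqslant0$.

Letting $r\to r_+$ in the same inequality gives $ab_*\leqslant P(r_+)=2Mr_+-Q^2$. The function $P-\Delta=2Mr-q$ is strictly increasing, so
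\begin{equation}\label{drag}
aL\leqslant ab_*<P-\Delta\qquad(r>r_+).
\end{equation}
It follows that $H'(L)=-2a(P-\Delta-aL)\leqslant0$ for $L\leqslant b_*$. Hence $H(L)\geqslant H(b_*)\geqslant0$, and $p$ is causal by (\ref{H}).

The vector $P\partial_t+a\partial_\phi$ is future-directed and timelike, and $p$ takes the value $-(P-aL)<0$ on it. So $p(v)\leqslant0$ for every future-directed causal vector $v$. Choosing $n$ along the angular part of $v$, we obtain the speed limit
\begin{equation}\label{speed}
dt\geqslant b_*\,d\sigma
\end{equation}
along every future-directed causal curve, including those that enter the ergoregion.

Equality in (\ref{speed}) requires $p$ to be null and $v^\mu\propto g^{\mu\nu}p_\nu$, so that $dr=0$. If $a>0$, then $H$ is strictly decreasing on $L\leqslant b_*$. In that case (\ref{H}) also forces $\theta=\pi/2$, $L=b_*$ and $b(r)=b_*$.

Combining (\ref{length}), (\ref{b2M}) and (\ref{speed}), we reach our first result. \emph{Every trip that encircles a black hole (\ref{metric})--(\ref{hyp}) satisfies}
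\begin{equation}\label{R1}
T\geqslant2\pi b_*\geqslant4\pi M .
\end{equation}
\emph{The infimum of $T$ over these trips is $2\pi b_*$. For $a>0$, only a prograde equatorial null circle can attain it. The infimum equals $4\pi M$ exactly for the extremal Kerr-Sen black holes, including extremal Kerr.}

For $d=0$, and in particular for Kerr-Newman, we can also optimize at fixed spin. Equations (\ref{basic}) and (\ref{b}) give $b(r)\geqslant a+r^2/(r-M+a)$. On $r\geqslant M$ the right side is least at $r=\max\{M,\,2(M-a)\}$. Every encircling trip therefore obeys
\begin{equation}\label{R1b}
T\geqslant
\begin{cases}2\pi(4M-3a), & 0\leqslant a\leqslant M/2,\\[2pt] 2\pi(a+M^2/a), & M/2\leqslant a\leqslant M.\end{cases}
\end{equation}
This is sharp for each $a$, because extremal Kerr-Newman has $\sqrt\Delta=r-M$. At $a/M=1/2$, $1/\sqrt2$ and $\sqrt3/2$, the bound on $T/M$ is $5\pi$, $3\sqrt2\,\pi$ and $7\pi/\sqrt3$. The near-extremal values $15.72$, $13.36$ and $12.75$ reported in \cite{Peng} lie just above these numbers.

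\section{Calculating the lower bound for static hairy black holes}

\subsection{A bound from the stresses}

We now take a static spherical black hole with two independent metric functions,
\begin{equation}\label{static}
ds^2=-N^2dt^2+\frac{dr^2}{\eta^2}+r^2d\sigma^2,\qquad \eta^2=1-\frac{2m(r)}{r}.
\end{equation}
The functions $N$ and $\eta$ are positive and $C^2$ for $r>r_h$. At the horizon $r_h$, which may be degenerate, $N\to0$ and $\eta$ stays bounded. At infinity, $N\to1$ and $m\to M>0$. A causal curve has $dt\geqslant(r/N)\,d\sigma$, so by (\ref{length}) the infimum of $T$ over encircling trips is $2\pi\inf(r/N)$.

Let $\rho$, $p_r$ and $p_\tau$ be the energy density and the radial and tangential pressures. We assume that, outside the horizon,
\begin{equation}\label{AB}
\text{(A)}\quad p_r+p_\tau\geqslant0,\qquad\qquad \text{(B)}\quad -p_r\geqslant w\rho,
\end{equation}
for a constant $0<w\leqslant1$. Condition (B) says that the radial tension is at least a fraction $w$ of the density. A Maxwell field obeys both conditions with $w=1$. We put
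\begin{equation}
\beta=\frac{1+w}{2w}\geqslant1 .
\end{equation}

Define a radial variable $x$ by $dx=dr/(r\eta)$, and denote derivatives with respect to it by a subscript. Let
\begin{equation}
W=rN,\qquad \nu=\frac{N_x}{N},\qquad\text{so that}\qquad W_x=(\eta+\nu)W .
\end{equation}
The Einstein equations take the form
\begin{align}
8\pi r^2\rho&=1-\eta^2-2\eta_x,\label{E1}\\
-8\pi r^2p_r&=1-\eta^2-2\eta\nu,\label{E2}\\
8\pi r^2(p_r+p_\tau)&=W_{xx}/W-1 .\label{E3}
\end{align}
The derivation has three steps.

\emph{Step 1: the horizon limits the tension.} By (A) and (\ref{E3}), $W_{xx}\geqslant W>0$. So $W$ is a positive convex function of $x$ that tends to zero at the horizon, whether this lies at finite $x$ or at $x=-\infty$. Hence $W_x\geqslant0$, and
\begin{equation}\label{first}
(W_x^2-W^2)_x=2W_x(W_{xx}-W)\geqslant0 .
\end{equation}
The horizon limit of $W_x^2-W^2$ is non-negative. Therefore $W_x\geqslant W$ everywhere, that is,
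\begin{equation}\label{nu}
\nu\geqslant1-\eta .
\end{equation}
Inserting this in (\ref{E2}) and using (B), we get
\begin{equation}\label{rho}
8\pi r^2\rho\leqslant\frac{-8\pi r^2p_r}{w}\leqslant\frac{(1-\eta)^2}{w}.
\end{equation}

\emph{Step 2: a monotone mass.} Let $E=r(1-\eta)=2m/(1+\eta)$ be the Brown-York energy \cite{BY} of the sphere of radius $r$. It tends to $M$ at infinity. From (\ref{E1}) and (\ref{rho}),
\begin{equation}
E_x=\frac r2\left[8\pi r^2\rho-(1-\eta)^2\right]\leqslant(\beta-1)(1-\eta)E .
\end{equation}
Wherever $E>0$, (\ref{nu}) then gives $E_x\leqslant(\beta-1)\nu E$. So $EN^{1-\beta}$ is non-increasing outward, and it is at least $M$ on the largest interval $(r_1,\infty)$ on which $E>0$. In particular $E$ cannot vanish at any $r_1>r_h$. Thus, throughout the exterior, $\eta<1$ and
\begin{equation}\label{mono}
EN^{1-\beta}\geqslant M,\qquad\text{equivalently}\qquad WN^{-\beta}\geqslant\frac{M}{1-\eta}.
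\end{equation}

\emph{Step 3: the redshift.} Let $G=N^{-\beta}-\beta M/W$, which tends to $1$ at infinity. By (\ref{nu}) we have $\nu>0$. Using (\ref{mono}) and then (\ref{nu}) again, we find
\begin{equation}
-\frac{W}{\beta}\,G_x=\nu WN^{-\beta}-M(\eta+\nu)\geqslant M\Big(\frac{\nu}{1-\eta}-\eta-\nu\Big)=M\eta\,\frac{\nu-(1-\eta)}{1-\eta}\geqslant0 .
\end{equation}
So $G\geqslant1$ everywhere. Since $r/N=WN^{-2}$, this gives the pointwise estimate
\begin{equation}\label{point}
\frac rN\geqslant W\Big(1+\frac{\beta M}{W}\Big)^{2/\beta}.
\end{equation}

It remains to minimize the right side over $W>0$. For $\beta<2$ the minimum lies at $W=(2-\beta)M$. For $\beta=2$ the expression is $W+2M$. The range $1\leqslant\beta\leqslant2$ corresponds to $1/3\leqslant w\leqslant1$.

We have reached our second result. \emph{If a black hole (\ref{static}) obeys (A) and (B) with $1/3\leqslant w\leqslant1$, then every encircling trip satisfies}
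\begin{equation}\label{R2}
T\geqslant2\pi K(w)M\geqslant4\pi M,\qquad
K(w)=2^{\frac{4w}{1+w}}\Big(\frac{2w}{3w-1}\Big)^{\frac{3w-1}{1+w}} .
\end{equation}
Here $K(1)=4$, and $K(1/3)=2$ is understood as a limit. The function $K$ is non-decreasing in $w$, because the right side of (\ref{point}) decreases with $\beta$.

Steps 2 and 3 integrate inward from infinity. So (B) is needed only outside the smallest radius that the trip reaches. Condition (A) cannot be dropped: the Jaffe black holes of \cite{PL2} obey (B) with $w=1$ and have arbitrarily small $T/M$.

\subsection{Einstein-Maxwell-scalar theories and sharpness}

Consider any number of Maxwell fields and neutral scalars, with Lagrangian
\begin{equation}\label{lag}
16\pi\mathcal L=R-2\mathcal G_{ij}(\varphi)\,\partial\varphi^i\!\cdot\partial\varphi^j-f_{AB}(\varphi)\,F^A\!\cdot F^B-\tilde f_{AB}(\varphi)\,F^A\!\cdot{*F^B},
\end{equation}
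where $\mathcal G$ and $f$ are positive definite. For static spherical fields with fixed electric and magnetic charges, the Maxwell fields enter only through the black hole potential $V(\varphi)\geqslant0$ \cite{FGK}. The Maxwell and scalar energy densities are
\begin{equation}
\rho_F=\frac{V}{8\pi r^4},\qquad \rho_S=\frac{|\varphi_x|^2}{8\pi r^2},
\end{equation}
and the total stresses are $\rho=\rho_F+\rho_S$ and $p_\tau=-p_r=\rho_F-\rho_S$. Norms and gradients refer to $\mathcal G$. Condition (A) holds with equality.

We assume that the couplings have bounded steepness,
\begin{equation}\label{slope}
|\nabla V|\leqslant2\alpha V .
\end{equation}
For one scalar and one Maxwell field with coupling $f(\varphi)F^2$, we have $V=Q_e^2/f+Q_m^2f$. Then (\ref{slope}) holds for all charges whenever $|f'|\leqslant2\alpha f$. The dilaton coupling is $f=e^{-2\alpha\varphi}$, and the string value is $\alpha=1$. We now show that (\ref{slope}) implies (B).

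Let $k=W\nu$, which is the Komar mass. Equations (\ref{E1})--(\ref{E3}) give $k_x=4\pi r^2W(\rho+p_r+2p_\tau)$. This relation and the scalar field equation read
\begin{equation}
k_x=\frac{WV}{r^2},\qquad \frac{D}{dx}(W\varphi_x)=\frac{W\,\nabla V}{2r^2},
\end{equation}
where $D$ is the covariant derivative of $\mathcal G$. At a regular horizon $\rho_S$ is bounded, so $W|\varphi_x|\to0$. Also $k=W_x-W\eta$ tends there to $k_h=\lim W_x\geqslant0$. Integrating outward and using (\ref{slope}), we obtain
\begin{equation}\label{scal}
W|\varphi_x|\leqslant\alpha(k-k_h),\qquad k\geqslant k_h .
\end{equation}

Since $W_{xx}=W$, (\ref{first}) shows that $W_x^2-W^2=k_h^2$. Equation (\ref{E2}) then becomes
\begin{equation}
-8\pi r^2W^2p_r=k^2-k_h^2\geqslant(k-k_h)^2 .
\end{equation}
Comparison with (\ref{scal}) gives $\rho_S\leqslant\alpha^2(-p_r)$. Hence $\rho=-p_r+2\rho_S\leqslant(1+2\alpha^2)(-p_r)$. This is (B) with
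\begin{equation}
w=\frac1{1+2\alpha^2},\qquad\beta=1+\alpha^2 .
\end{equation}

\emph{Thus every static spherical black hole of a theory (\ref{lag}) that obeys (\ref{slope}) with $\alpha\leqslant1$ satisfies}
\begin{equation}\label{R3}
T\geqslant2\pi\,2^{\frac{2}{1+\alpha^2}}\,(1-\alpha^2)^{-\frac{1-\alpha^2}{1+\alpha^2}}\,M\geqslant4\pi M ,
\end{equation}
with the middle expression equal to $4\pi M$ at $\alpha=1$. No explicit solution is needed. The result covers, for example, all dyonic dilaton black holes with $\alpha\leqslant1$, and all spherical branches of solutions for $f=\cosh2\varphi$ or $f=1+4\varphi^2$.

To test sharpness we use the electric dilaton black holes \cite{GM,GHS}. In terms of a radial parameter $\xi>\xi_0$, they have
\begin{equation}
N^2=\Big(1-\frac{\xi_0}{\xi}\Big)Z^{-2/\beta},\qquad r=\xi Z^{1/\beta},\qquad Z=1+\frac{\beta(M-\xi_0/2)}{\xi}.
\end{equation}
For $0<\xi_0<2M$ the horizon $\xi=\xi_0$ is regular. By the argument above, these solutions obey (A) and (B) with $w=1/(1+2\alpha^2)$, for every $\alpha\geqslant0$. As $\xi_0\to0$ at fixed $\xi$ and $M$,
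\begin{equation}
\frac rN\longrightarrow\xi\Big(1+\frac{\beta M}{\xi}\Big)^{2/\beta},
\end{equation}
which is the right side of (\ref{point}). So the constants in (\ref{R2}) and (\ref{R3}) cannot be raised. For $\beta>2$ the limit tends to zero with $\xi$, which recovers the known violation for $\alpha>1$ \cite{CGP,PL2}.

The infimum over all black holes obeying (A) and (B) is therefore known for every $w$:
\begin{equation}\label{inf}
\inf\frac TM=
\begin{cases}2\pi K(w), & 1/3\leqslant w\leqslant1,\\[2pt] 0, & 0<w<1/3.\end{cases}
\end{equation}

\subsection{Metrics with a single function}

If $N=\eta$, then $p_r=-\rho$, and the condition of Peng and Liu with $\kappa=2$ becomes (A). When it holds in the whole exterior, (\ref{R2}) raises their constant $c(2)=3\sqrt6\,\pi$ to $8\pi$. A similar improvement holds for every $\kappa>1$.

Assume that $p_\tau\geqslant\kappa\rho/2\geqslant0$ for all $r>r_h$, and that $m$ is $C^1$ up to the horizon. Since $\rho=m'/4\pi r^2$ and $p_\tau=-m''/8\pi r$, we have $(r^\kappa m')'\leqslant0$. So $m$ is a concave function of $s=r^{1-\kappa}$, equal to $M$ at $s=0$ and to $r_h/2$ at the horizon. Comparing $m$ with its chord, first in value and then in slope at the horizon, gives
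\begin{equation}\label{chord}
M-m(r)\leqslant\Big(M-\frac{r_h}2\Big)\Big(\frac{r_h}{r}\Big)^{\kappa-1},\qquad M-\frac{r_h}2\leqslant\frac{r_h\,m'(r_h)}{\kappa-1}.
\end{equation}

At an outer horizon $m'(r_h)\leqslant1/2$. The second inequality therefore gives $r_h\geqslant r_e\equiv2M(\kappa-1)/\kappa$. The function $(M-r/2)r^{\kappa-1}$ is largest at $r=r_e$, so the first inequality gives
\begin{equation}
N^2\leqslant N_e^2\equiv1-\frac{\kappa z-z^\kappa}{\kappa-1},\qquad z=\frac{r_e}{r}\in(0,1).
\end{equation}
The metric with $N=\eta=N_e$ is an extremal Kiselev black hole \cite{Kiselev} of mass $M$, and it obeys the hypothesis.

The maximum of $z^2N_e^2$ lies at the root $z_\kappa\in(0,1)$ of
\begin{equation}
(\kappa+2)z^\kappa-3\kappa z+2(\kappa-1)=0 .
\end{equation}
This root exists and is unique, because the left side is convex, is positive at $z=0$, and vanishes with positive slope at $z=1$. At the root, $N_e^2=\kappa(1-z_\kappa)/(\kappa+2)$. Using $T\geqslant2\pi\inf(r/N)$, we obtain the sharp bound
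\begin{equation}\label{R4}
T\geqslant\frac{2}{\sqrt{27\,z_\kappa^2(1-z_\kappa)}}\;c(\kappa)M .
\end{equation}
The prefactor exceeds $1$ unless $z_\kappa=2/3$. That value would require $(3/2)^\kappa=1+\kappa/2$, which Bernoulli's inequality excludes for $\kappa>1$. So, with the hypothesis imposed on the whole exterior, (\ref{R4}) is strictly stronger than (\ref{PL}) for every $\kappa>1$.

\section{Conclusions}

We have shown analytically that no causal trip around a Kerr-Newman black hole is faster than the fastest prograde equatorial circle, whatever the shape of the trip. Hod's bound $T\geqslant4\pi M$ therefore holds for all such trips, and (\ref{R1b}) gives the best constant at each spin. The $4\pi M$ bound extends to the larger family (\ref{metric})--(\ref{hyp}), in which it is saturated precisely by the extremal Kerr-Sen black holes.

For static spherical black holes with two free metric functions, we found conditions on the stresses that bound the period in terms of the ADM mass. This answers the question raised in \cite{PL1}. The resulting constant (\ref{inf}) is optimal for every $w$. Hod's value $4\pi$ appears at the threshold $w=1/3$, below which no positive bound exists. In Einstein-Maxwell-scalar theories this threshold corresponds to the string coupling $\alpha=1$.

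Our rotating result uses the separable form of the metric, and our static result uses spherical symmetry. We have not determined whether Hod's bound holds for all rotating black holes of the theories (\ref{lag}) with $\alpha\leqslant1$.

\end{document}
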